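\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\err}{\operatorname{err}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The Discrepancy Between the Technique of Conformal Flat
and Damour-Ruffini-Zhao's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The technique of conformal flat is compared with Damour-Ruffini-Zhao's
method for non-stationary black holes without symmetry. It is shown that
the two give the same horizon exactly when the angular coordinates are
constant along its generators, and that they then give the same
temperature. Under a red-shift condition, the event horizon is proved to
be the minimum of the conformal flat horizons over all dragging systems,
and the difference is computed exactly. The least uniform error over all
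dragging systems lies between two constant multiples of $J^2$, where $J$
is the largest jump of the slope of the horizon across a crease. Hence
the two methods can be made equivalent if and only if no generator enters
the horizon.

\medskip
\noindent PACS: 04.70.Dy, 04.70.Bw, 04.20.Gz\\
Keywords: black hole, conformal flat, temperature, dragging system, crease
\end{abstract}

\section{Introduction}

The treatment of Hawking radiation \cite{hawking} by Damour and Ruffini
\cite{DR} was extended to non-stationary black holes by Zhao and his
collaborators \cite{ZD,SZ1}, and it remains in use \cite{HH,chen}. In
Damour-Ruffini-Zhao's (DRZ) method, the location $\xi$ and the temperature
$\kappa/2\pi$ are fixed by asking that the wave equation take its standard
form in a tortoise coordinate. The technique of conformal flat (CF) puts
the corresponding demand on the time-radial part of the line element. It
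is simpler, since it gives an ordinary differential equation for $\xi$ at
each angle in place of a partial differential equation.

Shao and Zhao \cite{SZ2} proved that the two schemes agree when the metric
is block diagonal and $\xi$ does not depend on the angles. They observed
that the schemes differ in general, and that for the Kerr black hole
agreement is restored in the dragging system. We know of no later
sharpening of this comparison. It leaves three problems: exactly when the
schemes agree, how their results are related when they do not, and whether
a suitable dragging system always removes the difference.

We answer the first for every metric that is regular at the horizon, and
the other two for every black hole satisfying the conditions (A1)--(A3)
below. These require neither symmetry, nor approach to a stationary state,
nor smoothness of the horizon. The answer to the third problem is
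negative. If $\xi_w$ is the CF horizon in the dragging system $w$ and
$\xi_H$ is the event horizon, our main result is
\[
 c_1J^2\ \le\ \inf_w\ \sup\,(\xi_w-\xi_H)\ \le\ c_2J^2 ,
\]
where $J$ measures the sharpest crease of the horizon. No field equation
is used. By temperature we mean only the parameter $\kappa/2\pi$ that each
scheme defines; see \cite{CLV} for other notions of surface gravity.

Several of our tools are known. The relation between creases and
generators is due to Beem and Kr\'olak \cite{BK}, and creases are generic
features of dynamical horizons \cite{GR}. The semiconvexity of horizons
and their description by a Fermat principle are in \cite{CDGH,chr}; our
Lemma \ref{support} is a uniform version of that semiconvexity. The method
of Section 3 is dynamic programming \cite{CS}, with the dragging system in
the role of a feedback law. It is known in control theory that continuous
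feedback can fail \cite{CLSS}, and upper error bounds for smooth feedback
are studied in \cite{KV}. What we add is the exact comparison of the two
schemes and the matching bounds above.

Section two gives the condition for equivalence. Section three relates the
two horizons in an arbitrary dragging system. Section four determines the
least error and ends with two examples.

\section{The Case in Which the Two Schemes Are Equivalent}

Consider a metric of signature $(-+++)$ in coordinates $(x^0,x^1,x^A)$,
$A=2,3$. Suppose that it is smooth across a $C^1$ surface
$x^1=\xi(x^0,x^A)$ whose sections $x^0={\rm const}$ are spacelike. Write
$\xi_\mu=\partial_\mu\xi$ and
\[
 T=\partial_0+\xi_0\partial_1,\quad e_A=\partial_A+\xi_A\partial_1,\quad
 n=dx^1-d\xi,\quad L^\mu=g^{\mu\nu}n_\nu,\quad Q=g^{\mu\nu}n_\mu n_\nu .
\]
The tortoise transformation is
\begin{equation}
 x^1_*=x^1+\frac1{2\kappa}\ln(x^1-\xi),\qquad
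 dx^1_*=dx^1+\frac n\epsilon,\qquad \epsilon=2\kappa(x^1-\xi),
\end{equation}
where $\kappa$ is, as usual, not differentiated. The first two new
coordinate vectors are $T-\frac{\epsilon\xi_0}{1+\epsilon}\partial_1$ and
$\frac{\epsilon}{1+\epsilon}\partial_1$. When $g(T,\partial_1)$ and $L^0$
are nonzero, the new components therefore satisfy
\begin{align}
 \frac{\tilde g_{00}}{\tilde g_{01}}
  &=\frac{g(T,T)}{\epsilon\,g(T,\partial_1)}\,(1+O(\epsilon))-2\xi_0+O(\epsilon),
  \label{ratioCF}\\
 \frac{\tilde g^{11}}{\tilde g^{01}}
  &=\frac{Q}{\epsilon L^0}\,(1+O(\epsilon))+\frac{2L^1}{L^0}+O(\epsilon).
  \label{ratioDRZ}
\end{align}
The CF technique asks that (\ref{ratioCF}) tend to $-1$ as $\epsilon\to0$,
and the DRZ method that (\ref{ratioDRZ}) tend to $1$ \cite{SZ2}. Define
\begin{equation}\label{K}
 K(X)=-\frac{(\partial_1g_{\mu\nu})X^\mu X^\nu}
            {2\,g(X,\partial_1)\,(X^0-2X^1)} ,
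\end{equation}
which depends only on the direction of $X$. Since $g(L,\partial_1)=1$ and
$\partial_1Q=-(\partial_1g_{\mu\nu})L^\mu L^\nu$, the two demands become,
on the surface,
\begin{align}
 \text{CF:}&\qquad g(T,T)=0,\qquad \kappa_{\rm CF}=K(T),\label{CF}\\
 \text{DRZ:}&\qquad Q=0,\qquad\qquad\ \kappa_{\rm DRZ}=K(L).\label{DRZ}
\end{align}
Eq.(\ref{DRZ}) is the result of \cite{SZ1}. Thus the two temperatures are
values of one function at two null vectors.

Now put $h_{AB}=g(e_A,e_B)$, with inverse $h^{AB}$, and
\begin{equation}\label{beta}
 \beta_A=g(T,e_A)=g_{0A}+\xi_0g_{1A}+\xi_A(g_{01}+\xi_0g_{11}).
\end{equation}
The frame $(T,\partial_1,e_A)$ has unit determinant, and its dual is
$(dx^0,n,dx^A)$. By Cramer's rule, $Q\det g$ is the Gram determinant of
$(T,e_A)$. Hence
\begin{equation}\label{identity}
 Q=\frac{\det h}{|\det g|}\left[h^{AB}\beta_A\beta_B-g(T,T)\right].
\end{equation}
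The matrix $h$ is positive definite. If $g(T,T)$ and $\beta_A$ vanish,
then $T$ is orthogonal to the whole surface, so that $T$ is parallel to
$L$ and $K(T)=K(L)$. We have proved

\begin{theorem}\label{local}
At any point of the surface, any two of the conditions $g(T,T)=0$, $Q=0$,
$\beta_A=0$ imply the third. Thus the two schemes accept the same horizon
if and only if the angular coordinates are constant along its generators.
In that case $\kappa_{\rm CF}=\kappa_{\rm DRZ}$ whenever either is defined.
Wherever $\beta_A\ne0$, a CF horizon is timelike.
\end{theorem}

For a block diagonal metric $\beta_A=\xi_A\,g(T,\partial_1)$. This recovers
the equivalence of \cite{SZ2}, and shows that its hypothesis $\xi_A=0$
cannot be dropped.

\section{Technique of Conformal Flat in a General Dragging System}

We will prove that the event horizon is the lower envelope of all CF
horizons, and we will compute the difference.

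Let $S$ be a compact connected surface. On the collar
$\mathbb R\times[r_a,r_b]\times S$ consider a smooth metric in ingoing
null coordinates $(v,r,y)$,
\begin{equation}\label{metric}
 ds^2=N\left[2dv\,(dr-F\,dv)+k_{AB}(dy^A-U^Adv)(dy^B-U^Bdv)\right].
\end{equation}
Here $N>0$, $k$ is positive definite, $-\partial_r$ is future directed,
and $N,F,U,k$ may depend on all the coordinates. Put
\begin{equation}
 f(v,r,y,w)=F-\tfrac12k(w-U,w-U).
\end{equation}
A curve $(v,r(v),\gamma(v))$ is causal when
$\dot r\le f(v,r,\gamma,\dot\gamma)$, and null when equality holds. The
only other future causal direction is $-\partial_r$. We fix a finite atlas
and a Riemannian norm $|\cdot|$ on $S$, and assume:
\begin{itemize}
\item[(A1)] $F,U,k,k^{-1}$ and their derivatives up to second order are
bounded.
\item[(A2)] For some $d>0$, $F$ is below a negative constant on
$r\le r_a+2d$ and above a positive constant on $r\ge r_b-2d$.
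\item[(A3)] (Red shift.) $\partial_rf\ge c>0$ for all $v,r,y,w$.
\end{itemize}
All constants below depend only on $S$, $r_b-r_a$ and the bounds in
(A1)--(A3), unless otherwise stated.

It is enough that (A3) hold after a change $r\to\rho(r)$, which replaces
$\partial_rf$ by $\partial_rf+(\rho''/\rho')f$. Take $\rho'=e^{-\lambda r}$
with $\lambda>0$ so large that $\partial_rk\le\lambda k/2$. Completing the
square in $w$ gives
\[
 \partial_rf-\lambda f\ \ge\ \partial_rF-\lambda F
   -\lambda^{-1}k(\partial_rU,\partial_rU).
\]
On a non-degenerate Killing horizon with compact sections, in Gaussian
null coordinates, $F=0$ and $\partial_rF>0$. Choosing first $\lambda$ large
and then the collar thin, we obtain (A1)--(A3). They persist under all
$C^2$-bounded and $C^1$-small changes of $F,U,k$, with arbitrary time
dependence.

We regard $r=r_b$ as lying outside the black hole. Let $\mathcal E$ be the
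set of points of the open collar from which a future timelike curve
reaches $r=r_b$. Its boundary $\mathcal H$ in the open collar is the event
horizon. We use two standard facts \cite[Section 8.1]{wald}.
\begin{itemize}
\item For a closed set $A$, the set $\partial I^-(A)$ is achronal. Each of
its points outside $A$ starts a null geodesic in $\partial I^-(A)$ which
is future inextendible or ends on $A$.
\item The ends of a causal curve that is not a null geodesic can be joined
by a timelike curve.
\end{itemize}
Also, integrating $\dot r\le f$ over an interval $I$ shows that every
causal curve in the collar obeys
\begin{equation}\label{energy}
 \int_I|\dot\gamma|^2\,dv\le C(1+|I|).
\end{equation}

\begin{lemma}\label{horizon}
$\mathcal H$ is the graph of a continuous function $\xi_H(v,y)$ with values
in $[r_a+2d,r_b-2d]$, and $\mathcal E=\{r>\xi_H\}$. Each point of
$\mathcal H$ starts a generator, that is, a null geodesic lying in
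$\mathcal H$ for all later $v$. Moreover:

(i) a causal curve that stays in the collar for all later $v$ has
$r\ge\xi_H$;

(ii) a causal curve that starts with $r\le\xi_H$ keeps $r\le\xi_H$;

(iii) a causal curve lying in $\mathcal H$ is a null geodesic.
\end{lemma}

\pf By (A2), $\mathcal E$ misses $\{r\le r_a+2d\}$ and contains
$A=\{r_b-2d\le r<r_b\}$, from which one escapes with $\dot\gamma=U$ and
$\dot r=F/2$. Thus $\mathcal E=I^-(A)$ is open, and $\mathcal H$ is
disjoint from $A$. So each point of $\mathcal H$ starts a future
inextendible null geodesic in $\mathcal H$. It is nowhere tangent to
$-\partial_r$, since it would then be a radial line and reach $r_a$. Also
$v\to\infty$ along it, since otherwise (\ref{energy}) and $\dot r=f$ would
give it an endpoint.

Let a causal curve $(r,\gamma)$ stay in the collar for $v\ge v_0$, and let
$0<\delta<r_b-r(v_0)$. Solve $\dot R=f(v,R,\gamma,\dot\gamma)-c\delta/2$
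with $R(v_0)=r(v_0)+\delta$. This curve is timelike. By (A3),
$(R-r)\dot{}\ge c(R-r)-c\delta/2$, so $R$ reaches $r_b$. Hence every point
radially above the first curve is in $\mathcal E$.

Applying this to generators, we see that each radial line meets
$\mathcal H$ exactly once. The graph $\mathcal H$ is closed, so $\xi_H$ is
continuous, and (i) follows too. Statements (ii) and (iii) follow from the
second standard fact.\epf

For a covector $p$ on $S$ put $w_p=U-k^{-1}p$ and
$G(p)=F-p\cdot U+\frac12k^{-1}(p,p)$. Then
\begin{equation}\label{square}
 G(p)+p\cdot w=f(w)+\tfrac12|w-w_p|_k^2 .
\end{equation}
For a graph $r=\xi(v,y)$ one finds $Q=2N^{-1}[G(\nabla\xi)-\partial_v\xi]$.
So the DRZ equation is $\partial_v\xi=G(\nabla\xi)$. Its characteristics
are the null geodesics,
\begin{equation}\label{geo}
 \dot\gamma=w_p,\qquad \dot r=f,\qquad
 \dot p=\partial_yf+p\,\partial_rf ,
\end{equation}
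where $f$ and its derivatives are taken at $w=w_p$; there
$\partial_wf=p$. Let $P(v,y)$ be the set of initial momenta $p$ of the
generators that start at the point of $\mathcal H$ over $(v,y)$.

The sets $P(v,y)$ are uniformly bounded. Indeed, for $\omega=1+|p|^2$,
Eq.(\ref{geo}) gives $|\frac d{dv}\ln\omega|\le C\omega$, while
(\ref{energy}) bounds the integral of $\omega$ over every unit interval.
On such an interval $\omega$ is therefore bounded at some point, and
$\ln\omega$ varies by a bounded amount. It follows that limits of
generators are generators, so $P$ has a closed graph.

Next we bend a causal curve.

\begin{lemma}\label{bend}
There are $\tau,s_0,C>0$ with the following property. Let $(r,\gamma)$ be
a $C^1$ causal curve with $r_a+d\le r\le r_b-d$ on an interval $I$ of
length at most $2\tau$, and put $\vartheta(v)=f-\dot r\ge0$. Let $\chi(v)$
be affine, with slope $\pm1/\tau$ and $|\chi|\le2$ on $I$. Then for
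$|t|,|z|\le s_0$ the solution $R(v;t,z)$ of
\begin{equation}\label{bent}
 \dot R=f(v,R,\gamma+\chi z,\dot\gamma+\dot\chi z)-\vartheta(v),
\end{equation}
with $R=r-t$ at a chosen end of $I$, stays in the open collar on $I$. Its
first and second derivatives in $(t,z)$ are bounded by $C$. The constant
$\tau$ may be taken as small as we wish.
\end{lemma}

\pf By (\ref{energy}), $\gamma(I)$ has diameter at most $C\sqrt\tau$. For
small $\tau$ it lies well inside one chart, where $\gamma+\chi z$ is
defined. Fix such a $\tau$. By (A1), the first and second derivatives of
the right side of (\ref{bent}) in $(R,z)$ are at most
$C(1+|\dot\gamma|^2)$, and the integral of this is bounded by
(\ref{energy}). Gronwall's inequality for the first and second variational
equations bounds the derivatives of $R$ while $R$ is in the collar. As
$R(v;0,0)=r(v)$, it stays there if $s_0$ is small.\epf

\begin{lemma}\label{support}
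There are $s_1,C>0$ such that, for $p\in P(v_0,y_0)$ and
$|v-v_0|,|y-y_0|\le s_1$,
\[
 \xi_H(v,y)\le\xi_H(v_0,y_0)+G(p)(v-v_0)+p\cdot(y-y_0)
   +C\left(|v-v_0|^2+|y-y_0|^2\right).
\]
\end{lemma}

\pf Since $p$ is bounded, for small $\tau$ the generator $(r,\gamma)$ with
momentum $p$ extends as a geodesic to $I=[v_0-\tau/2,v_0+\tau]$, with
$r_a+d\le r\le r_b-d$ and bounded $\dot\gamma,\ddot\gamma$. Apply Lemma
\ref{bend} with $\chi=(v_0+\tau-v)/\tau$, $t=0$ and data at the right end.
Set
\[
 \Phi(v,y)=R\bigl(v;0,(y-\gamma(v))/\chi(v)\bigr).
\]
Near $(v_0,y_0)$ the second derivatives of $\Phi$ are uniformly bounded;
those involving $v$ are read off from (\ref{bent}). Each bent curve joins
the generator at $v_0+\tau$ and can follow it thereafter. So
$\xi_H\le\Phi$ by Lemma \ref{horizon}(i), with equality at $(v_0,y_0)$.

For a first variation in $z$, Eq.(\ref{geo}) gives
\[
 \frac d{dv}(\delta R-p\cdot\delta y)=\partial_rf\,(\delta R-p\cdot\delta y).
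\]
The bracket vanishes at the right end, hence everywhere. So
$\partial_y\Phi=p$ at $(v_0,y_0)$. Differentiating
$\Phi(v,\gamma(v))=r(v)$ then gives $\partial_v\Phi=f-p\cdot w_p=G(p)$.\epf

By Lemma \ref{support}, $\xi_H$ is Lipschitz, and wherever it is
differentiable we have $P=\{\nabla\xi_H\}$ and the DRZ equation holds.
Furthermore, no other $C^1$ graph $\xi$ over $\mathbb R\times S$ in the
collar solves that equation. Such a graph is ruled by null curves with
$\dot\gamma=w_{\nabla\xi}$, so $\xi\ge\xi_H$ by Lemma \ref{horizon}(i).
Along a generator, (\ref{square}) and (A3) give
$(\xi-\xi_H)\dot{}\ge c(\xi-\xi_H)$, and boundedness forces $\xi=\xi_H$.
Thus $\xi_H$ is the DRZ horizon. At a crease, $\kappa_{\rm DRZ}$ is
understood as $K$ evaluated on any of the generators.

By a {\it dragging system} we mean a continuous time-dependent vector
field $w(v,y)$ on $S$ with unique integral curves. These curves label the
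new angular coordinates. Along such a curve $\gamma$ the CF equation
(\ref{CF}) reads
\begin{equation}\label{ode}
 \dot\xi=f(v,\xi,\gamma,\dot\gamma),\qquad \dot\gamma=w(v,\gamma).
\end{equation}
By (A3), at most one solution stays in the collar for all later $v$. It
defines the CF horizon $\xi_w$, and we put $\xi_w=+\infty$ where there is
none. Lemma \ref{horizon}(i) gives $\xi_w\ge\xi_H$. The error of the
system is
\[
 \err(w)=\sup_{v,y}\,(\xi_w-\xi_H).
\]

The function $\varphi(v)=\xi_H(v,\gamma(v))$ is locally Lipschitz. At any
$v$ where it is differentiable, Lemma \ref{support} bounds it above on
both sides of $v$. Hence $\dot\varphi=G(p)+p\cdot\dot\gamma$ for every
$p\in P(v,\gamma(v))$. By (\ref{square}), almost everywhere,
\begin{equation}\label{phi}
 \dot\varphi=f(v,\varphi,\gamma,\dot\gamma)+\tfrac12\Delta^2,\qquad
 \Delta=|w-w_p|_k ,
\end{equation}
where $k$ and $w_p$ are evaluated on $\mathcal H$. For any solution $\xi$
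of (\ref{ode}), the difference $D=\xi-\varphi$ therefore obeys
\begin{equation}\label{D}
 \dot D=\bar f_rD-\tfrac12\Delta^2,\qquad
 \bar f_r=\int_0^1\partial_rf(v,\varphi+sD,\gamma,\dot\gamma)\,ds\ \ge c .
\end{equation}
For $\xi=\xi_w$ the function $D$ is bounded, and we can integrate
(\ref{D}) to $v=\infty$. If $D(v_0)=0$, then $D$ vanishes from then on, and
the curve is a generator by Lemma \ref{horizon}(iii). Conversely, a
generator solves (\ref{ode}), and its angular velocity extends to a smooth
field $w$ by a partition of unity. We have proved

\begin{theorem}\label{envelope}
Assume (A1)--(A3). Then $\xi_H=\min_w\xi_w$ at every point $(v_0,y_0)$.
The minimum is attained exactly when the future coordinate line through
that point is the angular path of a generator. Wherever $\xi_w$ is finite,
\begin{equation}\label{formula}
 (\xi_w-\xi_H)(v_0,y_0)=\frac12\int_{v_0}^\infty
  \exp\Bigl(-\int_{v_0}^v\bar f_r\,dv'\Bigr)\,\Delta(v)^2\,dv .
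\end{equation}
\end{theorem}

The temperatures can be compared as well. The function $K$ is unchanged by
passing to a dragging system, and on the null vector with angular velocity
$w$ it equals $\partial_rf/(1-2f)$. In all statements on temperatures we
suppose $\sup F<1/2$, so that this denominator stays positive. For bounded
$w$ we then have
\begin{equation}\label{kappa}
 |\kappa_{\rm CF}-\kappa_{\rm DRZ}|\le C(D+\Delta).
\end{equation}
Integrating (\ref{D}) over a unit interval gives
$\int\Delta^2dv\le C\err(w)$. So along every coordinate line
\begin{equation}\label{kappa2}
 \int_{v_0}^{v_0+1}|\kappa_{\rm CF}-\kappa_{\rm DRZ}|^2\,dv\le C\err(w).
\end{equation}
In these two estimates $C$ depends also on $\sup|w|$ and $\sup F$.

\section{The Least Error of the Technique of Conformal Flat}

By Theorem \ref{envelope}, each point of the horizon is found correctly by
some dragging system. We now show that one system cannot in general serve
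for all points, even approximately. Define
\begin{equation}
 J(v,y)=\max_{p,p'\in P(v,y)}|w_p-w_{p'}|_k,\qquad J=\sup_{v,y}J(v,y).
\end{equation}
Since $|w_p-w_{p'}|_k=|p-p'|_{k^{-1}}$, the number $J(v,y)$ is the jump of
the slope of the horizon at a crease, and it is zero elsewhere. It does
not depend on the dragging system, and $J$ is bounded because $P$ is.

\begin{theorem}\label{main}
Assume (A1)--(A3). There are constants $c_1,c_2>0$ such that
\begin{equation}\label{twosided}
 c_1J^2\ \le\ \inf_w\,\err(w)\ \le\ c_2J^2 .
\end{equation}
For every $\eta>0$ there is a smooth dragging system with
$\err(w)\le c_2(J+\eta)^2$ and
$|\kappa_{\rm CF}-\kappa_{\rm DRZ}|\le C(J+\eta)$ everywhere.
\end{theorem}

\noindent{\it Proof of the lower bound.}
Let $\delta=\err(w)$ be finite. Fix $(v_1,y_1)$ and $p,p'\in P(v_1,y_1)$.
We show that $\delta\ge{\rm const}\cdot|p-p'|^2$. As $P$ is bounded, we may
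assume $\delta\le\min(s_0,d)$.

Some coordinate line $\gamma$ arrives at $y_1$ at time $v_1$. On
$I=[v_1-\tau,v_1]$, the CF horizon over this line is a causal curve $r(v)$
with $0\le r-\xi_H\le\delta$. Bend it by Lemma \ref{bend}, with
$\chi=(v-v_1+\tau)/\tau$, $t=\delta$ and data at the left end. The bent
curve starts on or below $\mathcal H$. By Lemma \ref{horizon}(ii),
\begin{equation}\label{l1}
 R(v_1;\delta,\pm z)\le\xi_H(v_1,y_1\pm z).
\end{equation}
Write $\xi_1=\xi_H(v_1,y_1)$, so that $r(v_1)\ge\xi_1$. The terms linear in
$z$ cancel in the following sum, and Lemma \ref{bend} gives
\begin{equation}\label{l2}
 R(v_1;\delta,z)+R(v_1;\delta,-z)\ge2\xi_1-2C\delta-C|z|^2 .
\end{equation}
On the other hand, apply Lemma \ref{support} with $p'$ at $y_1+z$ and with
$p$ at $y_1-z$:
\begin{equation}\label{l3}
 \xi_H(v_1,y_1+z)+\xi_H(v_1,y_1-z)\le2\xi_1-(p-p')\cdot z+2C|z|^2 .
\end{equation}
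Together, (\ref{l1})--(\ref{l3}) give
\[
 (p-p')\cdot z\le2C\delta+3C|z|^2\qquad\text{for }|z|\le\min(s_0,s_1),
\]
where we use the Euclidean norm of the chart. Since $P$ is bounded, we can
enlarge $C$ so that $z=(p-p')/6C$ is allowed. This choice yields
$\delta\ge|p-p'|^2/24C^2$.

\medskip
\noindent{\it Proof of the upper bound.}
Suppose first that $(J+\eta)^2<4cd$. At a point $x_0=(v_0,y_0)$ choose
$p_0\in P(x_0)$, and extend $w_{p_0}$ to a smooth local field $w^0$. The
map $P$ is bounded and has a closed graph. So for $x$ near $x_0$ we have
$|w^0-w_p|_k<J+\eta$ for all $p\in P(x)$. This condition is convex in
$w^0$. A partition of unity therefore gives a smooth bounded field $w$
with $\Delta\le J+\eta$ everywhere.

Along a coordinate line, solve (\ref{ode}) backwards from
$\xi(v_2)=\varphi(v_2)$. By (\ref{D}),
\[
 0\le D(v)\le\frac12\int_v^{v_2}e^{-c(v'-v)}\Delta^2\,dv'
   \le\frac{(J+\eta)^2}{2c}<2d .
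\]
The solution thus stays in the collar for all $v\le v_2$. Let
$v_2\to\infty$. By the Arzel\`a--Ascoli theorem a subsequence converges to
a solution defined for all $v$, which is $\xi_w$. Hence
$\err(w)\le(J+\eta)^2/2c$.

If $(J+\eta)^2\ge4cd$, take $w=U(v,r_b,y)$. Then $f>0$ at $r_b$ and $f<0$
at $r_a$, so backward solutions again stay in the collar, and
$\err(w)\le r_b-r_a$. The constant $c_2=(r_b-r_a)/4cd$ serves in both
cases, because $r_b-r_a\ge4d$. The bound on the temperatures follows from
(\ref{kappa}) and the boundedness of $D$ and $\Delta$.\epf

\begin{corollary}\label{cor}
Under (A1)--(A3) the following are equivalent:

(a) $\xi_w=\xi_H$ everywhere in some dragging system;

(b) there are dragging systems with arbitrarily small error;

(c) $J=0$;

(d) no generator has a past endpoint on $\mathcal H$.

\noindent When they hold, $\xi_H$ is $C^1$, the system in (a) is unique,
and in it $\kappa_{\rm CF}=\kappa_{\rm DRZ}$.
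\end{corollary}

\pf Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{main}.

Assume (c). Then $P=\{p\}$ is single valued, hence continuous. Lemma
\ref{support}, applied at two neighbouring points in turn, shows that
$\xi_H$ is $C^1$. The field $w=w_p$ is continuous, and its integral curves
exist for all $v$. Along each of them $\Delta=0$, so by (\ref{phi}) and
Lemma \ref{horizon}(iii) it lifts to a generator. A generator is fixed by
its initial point and momentum, so the integral curves are unique. This
gives (a) and (d). Uniqueness of the system follows from Theorem
\ref{envelope}, and equality of the temperatures from Theorem \ref{local}.

Finally assume (d). Two different generators through one point would give
a broken null curve in $\mathcal H$, contrary to Lemma \ref{horizon}(iii).
So (c) holds.\epf

The proof of the lower bound used only that, over each $(v_1,y_1)$, the
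surface contains a causal curve which stays in the collar for all $v$. The
bound therefore survives any change of coordinates, including one that
depends on $r$, for which the CF surface has this property. It also holds
for every timelike $C^1$ graph $r=\xi(v,y)$ over $\mathbb R\times S$ in the
collar, since by (\ref{square}) the curves $\dot\gamma=w_{\nabla\xi}$ on
such a graph are timelike. Thus a stretched horizon, as used in the
membrane paradigm \cite{PT}, must somewhere lie at least $c_1J^2$ outside
the event horizon.

Next we show that $J$ can be positive and arbitrarily small while the
constants stay fixed. Consider the block diagonal metrics
\begin{equation}\label{example}
 ds^2=-\Bigl(1-\frac{2m}r\Bigr)dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad
 m=M\Bigl(1+\frac{\cos j\theta}{j^2}\Bigr),
\end{equation}
with integer $j\ge3$, on $3M/2\le r\le5M/2$. In the radial coordinate
$\rho=-M^2/r$, the left side of (A3) equals $(3m-r)/r^2$. So (A1)--(A3)
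hold uniformly in $j$. Let $m_\pm=M(1\pm j^{-2})$.

By stationarity $\xi_H$ does not depend on $v$, and Lemma \ref{support}
gives $G(p)=0$. In the coordinate $r$ this reads
\begin{equation}\label{stat}
 |p|^2=\xi_H(2m-\xi_H).
\end{equation}
Since $r$ decreases along causal curves where $r<2m_-$, we have
$\xi_H\ge2m_-$. Therefore $J=O(1/j)$.

Suppose that $J=0$, so that $\xi_H$ is $C^1$ and $p=\nabla\xi_H$. At a
maximum point $y_0$ of $\xi_H$ we have $p=0$ and $\xi_H=2m(y_0)$. The line
$y=y_0$ is a generator, and (\ref{geo}) gives $\nabla m(y_0)=0$. Hence
$m(y_0)=m_\pm$. The value $m_-$ would make $\xi_H$ constant, and then $m$
constant by (\ref{stat}). So $m(y_0)=m_+$.

Let $u(s)=2m_+-\xi_H$ at angular distance $s$ from $y_0$ along a meridian.
From (\ref{stat}),
\[
 u\ge2(m_+-m)=Ms^2+o(s^2),\qquad u'^2\le2m_+u .
\]
The second inequality and $u(0)=0$ give $u\le m_+s^2/2$. Thus
$M\le m_+/2$, which is false. So $J>0$ for every $j$. The metrics
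(\ref{example}) tend to the Schwarzschild metric in $C^1$, yet for none of
them does any dragging system make the two schemes equivalent.

The Kerr black hole, with $0<a<M$, shows the opposite behaviour. Use
ingoing Kerr coordinates and the angle $\phi-\Omega v$, so that
$T=\partial_v+\Omega\partial_\phi$. On $r=r_+$ we have $\beta_\theta=0$ and
$\beta_\phi=(\Omega-\Omega_H)g_{\phi\phi}$, where
$\Omega_H=a/(r_+^2+a^2)$. By Theorem \ref{local} the two schemes agree for
$\Omega=\Omega_H$, although the metric in these coordinates is not block
diagonal. For other $\Omega$, on the equator,
\[
 g(T,T)=-1+\Omega^2(r^2+a^2)+\frac{2M}r(1-a\Omega)^2,\qquad
 K(T)=\frac{M(1-a\Omega)}{r^2}-\frac{r\Omega^2}{1-a\Omega}.
\]
At $(r_+,\Omega_H)$ the first expression vanishes together with its first
$\Omega$-derivative. Its second $\Omega$-derivative is positive, its
$r$-derivative is negative, and $\partial_\Omega K<0$. So the CF technique
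places the horizon too far out by an amount of order
$(\Omega-\Omega_H)^2$, and misses the temperature by an amount of order
$|\Omega-\Omega_H|$, in line with (\ref{formula}) and (\ref{kappa2}). The
dragging system succeeds for Kerr because no generator enters its horizon.

\end{document}
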